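\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.75cm, vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\ep{{\varepsilon}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}

\begin{document}

\title{The ``pits effect'' for arbitrary entire functions with dependent multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spectral condition on the binary correlations of a random sequence $\xi$ forces the pits effect for
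\[
F_\xi(z)=\sum_{n\ge0}\xi(n)a(n)z^n,
\]
with no independence of the multipliers $\xi(n)$ and no regularity of the coefficients $a(n)$. A weakly mixing stationary process has this property if and only if its spectrum has no gaps. The zeroes are then equidistributed in angle whenever the order is finite and $\log|a(n)|=o(n^2)$, a range suggested by Benatar, Borichev and Sodin. The same condition produces a natural boundary from every power series with a finite positive radius of convergence. When the correlations have square-root cancellation, as for random multiplicative functions and for $e^{2\pi\ii\alpha n^2}$ with random $\alpha$, the error term is polylogarithmic and the order may be infinite. We also find the sharp exponent in the log-integrability theorem of Nazarov, Nishry and Sodin.
\end{abstract}

\section{Introduction and the main results}

Let $f(z)=\sum_{n\ge0}a(n)z^n$ be a transcendental entire function, always normalized by $a(0)=1$. Denote by $\mu(r)=\max_n|a(n)|r^n$ its maximal term, and by $\nu(r)$ the largest index at which the maximum is attained, so that $\log\mu(r)=\int_0^r\nu(t)\dd t/t$. We look for conditions on a random sequence $\xi\colon\bZ_+\to\bC$ that determine the growth and the zero distribution of
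\[
F_\xi(z)=\sum_{n\ge0}\xi(n)a(n)z^n
\]
for {\em every} such $f$. Throughout, $e(t)=e^{2\pi\ii t}$ and $\bT=\mathbb R/\bZ$. For an arc $I\subset\bT$, let $n_\xi(r;I)$ be the number of zeroes $te(\theta)$ of $F_\xi$, with multiplicities, such that $t\le r$ and $\theta\in I$.

\begin{definition}
The deviation and the discrepancy of $F_\xi$ are
\[
D_\xi(r)=\int_\bT\bigl|\log|F_\xi(re(\theta))|-\log\mu(r)\bigr|\dd\theta,
\qquad
\Dis_\xi(r)=\sup_I\bigl|n_\xi(r;I)-|I|\,\nu(r)\bigr|.
\]
\end{definition}

A small deviation is the pits effect: away from small pits, $\log|F_\xi(z)|$ is close to the radial function $\log\mu(|z|)$. The Riesz measure of the latter is ${\rm d}\nu\otimes{\rm d}\theta$, so a small deviation leads to a small discrepancy. For $f=e^z$, the relation $D_\xi(r)=o(r)$ makes $\xi$ an $L$-sequence in the sense of~\cite{BBS}.

Apart from lacunary series, where the multipliers play no role, and Gaussian series, the effect has been studied for:

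\medskip\noindent
(a) independent $\xi(n)$ and general $f$ (Littlewood--Offord~\cite{LO}, Offord~\cite{Offord}, Nazarov--Nishry--Sodin~\cite{NNS1,NNS2});

\medskip\noindent
(b) $\xi(n)=e(\alpha n^2)$ and smooth $a(n)$ (Nassif~\cite{Nassif}, Littlewood~\cite{Littlewood}, Eremenko--Ostrovskii~\cite{EO});

\medskip\noindent
(c) $a(n)=1/n!$, first with several stationary and pseudo-random $\xi$ (Borichev--Nishry--Sodin~\cite{BNS}), and then with any Wiener sequence without spectral gaps (Benatar--Borichev--Sodin~\cite{BBS});

\medskip\noindent
(d) a wide class of smooth $a(n)$, on local scales, under quantitative assumptions on the binary correlations of $\xi$ (Benatar--Borichev--Sodin~\cite{BBS2}).

\medskip
Each of these results needs either independence of $\xi$ or smoothness of $a$. This restriction is pointed out in~\cite{NNS2}. In~\cite[Section~2]{BBS2}, the authors note that their method probably cannot do without smoothness, and suggest that some form of equidistribution may nevertheless survive whenever $|\log a(n)|=o(n^2)$. Here we remove both assumptions at once. All we ask is that Wiener's correlation averages keep converging after bounded weights are inserted.

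Every random sequence below is assumed to satisfy
\begin{equation}\label{eq:mom}
\sup_n\bE\bigl[\,|\xi(n)|^2+\bigl|\log|\xi(n)|\bigr|\,\bigr]<\infty.
\end{equation}
In particular, almost surely, $\xi(n)=O(n)$ and $F_\xi$ is entire.

\begin{definition}\label{def:W}
A random sequence $\xi$ is a weighted Wiener sequence if there is a finite positive measure $\sigma$ on $\bT$, its spectral measure, such that, for every $h\ge0$,
\[
\lim_{N\to\infty}\bE\,\Bigl|\frac1N\sum_{M\le n<M+N}w(n)\bigl(\xi(n)\overline{\xi(n+h)}-\widehat\sigma(h)\bigr)\Bigr|=0,
\]
uniformly in $M\ge0$ and in non-random weights $|w(n)|\le1$.
\end{definition}

Here $\widehat\sigma(h)=\int e(-ht)\dd\sigma(t)$. No rate of convergence and no uniformity in $h$ are required. Every weakly mixing stationary process qualifies (Section~\ref{sect:stat}).

\begin{theorem}\label{t1}
Let $\xi$ be a weighted Wiener sequence whose spectral measure has closed support $\bT$.

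\smallskip\noindent{\rm(i)} For every $\ep>0$ there is $C_\ep$ such that, for all $f$ and all $r>0$,
\[
\bE D_\xi(r)\le\ep\bigl(\nu(er)-\nu(r/e)\bigr)+C_\ep.
\]
{\rm(ii)} If $f$ has finite order and $\nu(r)/\log r\to\infty$, then $\bE\Dis_\xi(r)=o(\nu(r))$ as $r\to\infty$ outside a set of zero logarithmic density. No exceptional set is needed if $\nu$ is regularly varying.

\smallskip\noindent{\rm(iii)} If $\limsup|c(n)|^{1/n}=1$, then, almost surely, the unit circle is the natural boundary of $\sum\xi(n)c(n)z^n$.
\end{theorem}

The condition $\nu(r)/\log r\to\infty$ holds when $\log|a(n)|=o(n^2)$, since then $\log\mu(r)/\log^2r\to\infty$. It cannot be dropped: by Rouch\'e's theorem, all zeroes of $\sum\pm3^{-n^2}z^n$ are real. In Section~\ref{sect:stat} we will see that the condition on the support is necessary. We will also see that the theorem fails for ordinary Wiener sequences, so the hypothesis of~\cite{BBS} has to be strengthened once smoothness is given up.

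Part~(iii) is classical for independent symmetric multipliers~\cite{Kahane}. For dependent ones, the closest results seem to be those of Holgate~\cite{Holgate} (trivial tail field) and of Breuer--Simon~\cite{BS} (bounded non-deterministic processes, with $c\equiv1$). Theorem~\ref{t1} also covers processes that are determined by their past.

Square-root cancellation in the correlations gives much more.

\begin{theorem}\label{t2}
Suppose that, for some $B\ge1$, all $h\ge0$, and all finitely supported $v\colon\bZ_+\to\bC$,
\begin{equation}\label{eq:Z}
\bE\Bigl|\sum_nv(n)\xi(n)\Bigr|^2\ge\frac{\|v\|_2^2}{B},\qquad
\Var\Bigl(\sum_nv(n)\xi(n)\overline{\xi(n+h)}\Bigr)\le B\|v\|_2^2.
\end{equation}
{\rm(i)} There is $C$ such that, for all $f$, $r>0$ and $R\ge2$ with $\log\mu(re^{1/R})\le R$,
\[
\bE D_\xi(r)\le C\log^2R.
\]
In particular, $\bE D_\xi(r)=O(\log^2r)$ for every $f$ of finite order.

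\smallskip\noindent{\rm(ii)} Let $f$, of finite or infinite order, satisfy $\log\nu(r)/\log\log r\to\infty$, and let $\ep>0$. Then, as $r\to\infty$ outside a non-random set of finite logarithmic measure,
\[
\bE|n_\xi(r;\bT)-\nu(r)|=O(\nu(r)^{1/2+\ep}),
\]
and, almost surely, $\Dis_\xi(r)=O(\nu(r)^{2/3+\ep})$.
\end{theorem}

The exponent $\frac12$ is the one obtained in~\cite{NNS2} for independent signs.

\medskip
Both theorems rest on one observation. Differentiation multiplies Taylor coefficients by polynomials in $n$. Hence, if $F_\xi$ is very small near $re(\theta)$, then the vector $(\xi(n)e(n\theta))_n$ is almost orthogonal to a whole non-random subspace of large dimension. The squared length of its projection on that subspace is a weighted sum of binary correlations. The weights are entries of a projection matrix, so they are bounded by $1$, however irregular $a$ is.

Removing coefficients by polynomial multipliers is a classical device from the gap theorems of Fabry, P\'olya and Tur\'an. The Hilbert--Schmidt estimate in the proof of Theorem~\ref{t2} goes back to Zygmund's work on lacunary series (cf.~\cite{Nazarov,NNS1}). The reduction to lower bounds on a dense set of points follows~\cite{BNS,BBS}.

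The theorems are proved in Sections~\ref{sect:p1} and~\ref{sect:p2}. Section~\ref{sect:ex} contains examples, including non-random statements for the multipliers $e(\alpha n^\beta)$, and the sharp form of the log-integrability theorem of~\cite{NNS1}.

\section{Proof of Theorem~\ref{t1}}\label{sect:p1}

The constants $C$ and $c$ are absolute in the non-random estimates, and may depend on the law of $\xi$ in the probabilistic ones.

\subsection{A lemma on polynomial multipliers}

Let $1\le d\le N$ be integers, and let $\{0,\dots,N\}\subset\Lambda\subset\{-N,\dots,N\}$. Put $A=(4eN/d)^d$.

\begin{lemma}\label{lem:proj}
Let $|b_k|\le1=|b_0|$, $k\in\Lambda$. There is an orthogonal projection $K$ of rank $d$ in $\ell^2(\Lambda)$ such that, for every $x\in\ell^2(\Lambda)$,
\[
J(x)\stackrel{\rm def}=\max_{0\le j<d}\Bigl|\sum_{k\in\Lambda}\Bigl(\frac kN\Bigr)^jb_kx_k\Bigr|
\ge\frac{|x_0|}{A^2(1+\|x\|_1)}\,\min\Bigl(1,\frac{\|Kx\|_2}{\sqrt d}\Bigr).
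\]
\end{lemma}

\begin{proof}
For a polynomial $p$ of degree less than $d$, let $\|p\|$ be the sum of the absolute values of its coefficients. Then
\begin{equation}\label{eq:p}
\Bigl|\sum_kp(k/N)b_kx_k\Bigr|\le\|p\|J(x),\qquad \max_{k\in\Lambda}|p(k/N)|\le\|p\|.
\end{equation}
Let $S\ni0$ consist of $d$ indices with the largest values of $|b_k|$, and put $\beta=\min_{s\in S}|b_s|$. Thus $|b_k|\le\beta$ off $S$. For $s\in S$, consider the Lagrange polynomial
\[
\ell_s(t)=\prod_{s'\in S\setminus\{s\}}\frac{Nt-s'}{s-s'}.
\]
The $j$-th smallest of the numbers $|s-s'|$ is at least $j/2$. Therefore, $\|\ell_s\|\le(4N)^{d-1}/(d-1)!\le A$. Taking $p=\ell_0$ in~\eqref{eq:p}, we get
\begin{equation}\label{eq:turan}
|x_0|\le AJ(x)+A\beta\|x\|_1.
\end{equation}
If $\beta=0$, this proves the lemma with any $K$ of rank $d$.

If $\beta>0$, the vectors $v=\bigl(\overline{p(k/N)b_k}\bigr)_{k\in\Lambda}$, $\deg p<d$, form a subspace of dimension $d$. Let $K$ be the projection on it. If $\|v\|_2=1$, then interpolation on $S$ gives
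\[
\|p\|\le A\sum_{s\in S}|p(s/N)|\le A\sqrt d/\beta,
\]
and hence $|\langle x,v\rangle|\le A\sqrt d\,J(x)/\beta$ by~\eqref{eq:p}. That is, $\beta\|Kx\|_2/\sqrt d\le AJ(x)$. It remains to multiply~\eqref{eq:turan} by $\min(1,\|Kx\|_2/\sqrt d)$.
\end{proof}

We will apply the lemma to vectors $x_\theta=(\eta_ke(k\theta))_{k\in\Lambda}$. For them,
\begin{equation}\label{eq:J}
J(x_\theta)=\max_{0\le j<d}N^{-j}|P^{(j)}(2\pi\ii\theta)|,\qquad
P(\zeta)=\sum_{k\in\Lambda}b_k\eta_ke^{k\zeta},
\end{equation}
and
\begin{equation}\label{eq:Q}
Q(\theta)\stackrel{\rm def}=\|Kx_\theta\|_2^2=\sum_hS_he(-h\theta),\qquad
S_h=\sum_kK_{k+h,k}\,\eta_k\overline{\eta_{k+h}}=\overline{S_{-h}}.
\end{equation}
Here $K_{l,k}=0$ unless $l,k\in\Lambda$. Since $K$ is an orthogonal projection,
\begin{equation}\label{eq:K}
|K_{l,k}|\le1,\qquad\sum_kK_{k,k}=\sum_{l,k}|K_{l,k}|^2=d.
\end{equation}

\subsection{A lemma on periodic entire functions}

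\begin{lemma}\label{lem:sub}
Let $L,T,Y\ge0$ and $q\ge1$. Let $G$ be a $2\pi\ii$-periodic entire function with $\log|G(\zeta)|\le Y+L|\re\zeta|$ for $|\re\zeta|\le\frac12$. Suppose that for every real $\theta$ there is $\zeta$ such that
\[
|\re\zeta|\le\frac1{8q},\qquad|\im\zeta-2\pi\theta|\le\frac7q,\qquad|G(\zeta)|\ge e^{-T}.
\]
Then $\int_\bT\bigl|\log|G(2\pi\ii\theta)|\bigr|\dd\theta\le C(T+Y+L/q)$.
\end{lemma}

\begin{proof}
Put $s=1/(4q)$. In the strip $|\re\zeta|\le s$, the function $V=Y+Ls-\log|G|$ is non-negative and superharmonic, so it dominates the Poisson integral of its boundary values. By scaling, the Poisson kernel at the point $\zeta$ that corresponds to $\theta$ is at least $cq$ on the segment $\{s+2\pi\ii t\colon|t-\theta|\le1/q\}$. Hence,
\[
q\int_{|t-\theta|\le1/q}V(s+2\pi\ii t)\dd t\le C(T+Y+Ls).
\]
Let $m(x)=\int_\bT\log|G(x+2\pi\ii t)|\dd t$. Averaging over $\theta$, we obtain $m(s)\ge-C(T+Y+Ls)$. The function $m$ is convex, so
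\[
m(s)\le(1-2s)m(0)+2s(Y+L/2).
\]
As $1-2s\ge\frac12$, it follows that $m(0)\ge-C(T+Y+Ls)$. The integral in the lemma is at most $2Y-m(0)$.
\end{proof}

\subsection{Passing from the Taylor series to an exponential sum}\label{sect:norm}

Fix $f$ and $r$, write $\nu=\nu(r)$, and put, for $k\ge-\nu$,
\[
b_k=\frac{a(\nu+k)r^{\nu+k}}{\mu(r)},\qquad\eta_k=\xi(\nu+k),\qquad
G(\zeta)=\sum_kb_k\eta_ke^{k\zeta}=\frac{F_\xi(re^\zeta)}{\mu(r)e^{\nu\zeta}}.
\]
Then $|b_k|\le1=|b_0|$ and $D_\xi(r)=\int_\bT\bigl|\log|G(2\pi\ii\theta)|\bigr|\dd\theta$.

Let $L\ge\nu(er)-\nu(r/e)$ be a positive integer. The inequalities $\mu(er)\le\mu(r)e^{\nu(er)}$ and $\mu(r/e)\le\mu(r)e^{-\nu(r/e)}$ give $|b_k|\le e^{L-|k|}$. Take $N=4L$ and $\Lambda=\{k\ge-\nu\colon|k|\le N\}$, define $P$ by~\eqref{eq:J}, and set
\[
Y=\log\Bigl(2+\frac1{|\eta_0|}+\sum_k|\eta_k|e^{-(|k|-N)_+/2}\Bigr).
\]
For $|\re\zeta|\le\frac12$, we have
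\[
|b_ke^{k\zeta}|\le e^{L|\re\zeta|-(|k|-L)_+/2},
\]
and for $|k|>N$ the right-hand side is at most $e^{-L-(|k|-N)/2}$. Consequently, in this strip,
\begin{equation}\label{eq:G}
\log|G(\zeta)|\le Y+L|\re\zeta|,\qquad|G(\zeta)-P(\zeta)|\le e^{Y-L}.
\end{equation}
Since $\max_\theta|G(2\pi\ii\theta)|\ge|\eta_0|\ge e^{-Y}$, Lemma~\ref{lem:sub} with $q=1$ gives the crude bound
\begin{equation}\label{eq:crude}
D_\xi(r)\le C(L+Y).
\end{equation}

\subsection{A non-random criterion}

\begin{proposition}\label{prop}
Let $\sigma$ be a finite positive measure with closed support $\bT$, and let $\ep>0$. There are $H\in\mathbb N$ and $\gamma>0$ with the following property. For any $f$, $r$ and $L$ as above, one can find weights $w_0,\dots,w_H$, bounded by $1$ and supported on $\{n\ge0\colon|n-\nu(r)|\le4L\}$, such that every sequence $\xi$ with $Y\le\gamma L$ and
\begin{equation}\label{eq:corr}
\Bigl|\sum_nw_h(n)\bigl(\xi(n)\overline{\xi(n+h)}-\widehat\sigma(h)\bigr)\Bigr|\le\gamma L,\qquad0\le h\le H,
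\end{equation}
satisfies $D_\xi(r)\le\ep L$.
\end{proposition}

\begin{proof}
Fix a large integer $q=q(\ep)$. Take a continuous function $0\le\varphi_0\le1$, $\varphi_0\not\equiv0$, supported on $[0,1/q]$. Since $\sigma$ has full support, $\varphi_0*\sigma$ has a positive minimum. Approximating $\varphi_0$ uniformly from below, we get a real trigonometric polynomial $\varphi$ and $\kappa\in(0,1]$ such that
\[
-1\le\varphi\le\varphi_0,\qquad\varphi*\sigma\ge\kappa.
\]
Let $H$ be the degree of $\varphi$. The number $\gamma$ will be small in terms of $\ep,q,\kappa,H$. Since $\gamma L\ge Y\ge\log2$, this makes $L$ as large as we wish.

Put $d=\lfloor L/(2q)\rfloor\ge L/(4q)$. Let $K$ be the projection from Lemma~\ref{lem:proj}, and set
\[
w_h(\nu+k)=K_{k+h,k}.
\]
Denote by $Q_0(\theta)=\sum_hs_he(-h\theta)$ the function~\eqref{eq:Q} that corresponds to $\eta\equiv1$. Then $Q_0\ge0$, and $\int_\bT Q_0=d$ by~\eqref{eq:K}. Therefore, the function
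\[
\widetilde Q(\theta)=\int_\bT Q_0(\theta+t)\dd\sigma(t)=\sum_hs_h\widehat\sigma(h)e(-h\theta)
\]
satisfies, for every $\theta_0$,
\[
\int_\bT\widetilde Q(\theta)\varphi(\theta-\theta_0)\dd\theta=\int_\bT Q_0(s)\,(\varphi*\sigma)(s-\theta_0)\dd s\ge\kappa d.
\]
Condition~\eqref{eq:corr} says that $|S_h-s_h\widehat\sigma(h)|\le\gamma L$ for $|h|\le H$. Since $Q\ge0$,
\[
\max_{[\theta_0,\theta_0+1/q]}Q\ge\int_\bT Q(\theta)\varphi(\theta-\theta_0)\dd\theta\ge\kappa d-(2H+1)\gamma L\ge\frac{\kappa d}2.
\]
Let $\theta$ be a point where this maximum is attained. We have $|\eta_0|\ge e^{-Y}$ and $1+\|x_\theta\|_1\le e^Y$, so Lemma~\ref{lem:proj} gives $J(x_\theta)\ge2e^{-T}$, where
\[
T=2\log A+2Y+\log\frac4\kappa\le\frac{\log(64eq)}q\,L+2\gamma L+\log\frac4\kappa.
\]
By~\eqref{eq:J}, Cauchy's estimates and the inequality $j!\le d^j$, there is a point $\zeta$ with $|\zeta-2\pi\ii\theta|=d/N\le1/(8q)$ and $|P(\zeta)|\ge2e^{-T}$. If $q$ is large and $\gamma$ is small, then $T+Y\le L$, and~\eqref{eq:G} yields $|G(\zeta)|\ge e^{-T}$. As $\theta_0$ was arbitrary, Lemma~\ref{lem:sub} gives $D_\xi(r)\le C(T+Y+L/q)\le\ep L$.
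\end{proof}

\begin{proof}[Proof of part~(i)]
By~\eqref{eq:mom} and the concavity of the logarithm, $\bE Y\le C\log(2+L)$. Together with Definition~\ref{def:W} and Markov's inequality, this shows that the hypotheses of Proposition~\ref{prop} fail with probability $o(1)$ as $L\to\infty$, uniformly in $f$ and $r$. When they fail, we use~\eqref{eq:crude}. Thus,
\[
\bE D_\xi(r)\le\ep L+o(L)+C\,\bE Y\le2\ep L,\qquad L\ge L_0,
\]
where the integer $L_0$ does not depend on $f$ and $r$. It remains to take $L=L_0+\nu(er)-\nu(r/e)$.
\end{proof}

\subsection{Counting the zeroes}

\begin{lemma}\label{lem:zeroes}
Let $r\ge e$ and $0<\delta\le1$, and put $\omega=\nu(re^\delta)-\nu(re^{-\delta})$. Then
\begin{align*}
\Dis_\xi(r)&\le C\Bigl(\omega+\delta\nu(r)+\frac1{\delta^2}\int_{1/e}^{re^\delta}D_\xi(t)\frac{{\rm d}t}t\Bigr)+n_\xi(1;\bT)+\nu(1),\\
|n_\xi(r;\bT)-\nu(r)|&\le\omega+\frac C{\delta^2}\int_{re^{-\delta}}^{re^\delta}D_\xi(t)\frac{{\rm d}t}t.
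\end{align*}
\end{lemma}

\begin{proof}
The Laplacian of $\frac1{2\pi}(\log|F_\xi(z)|-\log\mu(|z|))$ is the counting measure of the zeroes minus ${\rm d}\nu\otimes{\rm d}\theta$. Write $z=e^xe(\theta)$, and test this identity against $\chi(x)\psi(\theta)$, where $\chi$ and $\psi$ take values in $[0,1]$ and have second derivatives $O(\delta^{-2})$. The integrals with respect to the two measures differ by at most $C\delta^{-2}\int D_\xi(e^x)\dd x$, taken over the support of $\chi$.

To bound $n_\xi(r;I)-n_\xi(1;\bT)$ from above, take $\chi$ equal to $1$ on $[0,\log r]$ and supported on $[-1,\log r+\delta]$, and $\psi$ equal to $1$ on $I$ with $\int\psi\le|I|+2\delta$. To bound $n_\xi(r;I)$ from below, take $\chi$ equal to $1$ on $[0,\log r-\delta]$ and supported on $[-1,\log r]$, and $\psi$ vanishing off $I$ with $\int\psi\ge|I|-2\delta$. This proves the first estimate. For the second, take $\psi\equiv1$ and let both functions $\chi$ equal $1$ for all $x\le0$. Then only the range $|x-\log r|\le\delta$ contributes to the error.
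\end{proof}

\begin{proof}[Proof of part~(ii)]
By part~(i), for every $\ep>0$,
\[
\bE\int_{1/e}^{er}D_\xi(t)\frac{{\rm d}t}t\le2\ep\nu(e^2r)+C_\ep(2+\log r).
\]
So the left-hand side is $o(\nu(e^2r))$. Choose $\delta_j\to0$ such that it is at most $\delta_j^4\nu(e^2r)$ on the block $2^j\le\log r<2^{j+1}$.

The function $\lambda(x)=\log\nu(e^x)$ is non-decreasing, and it is $O(x)$ because the order is finite. Hence, the averages of $\lambda(x+2)-\lambda(x)$ and of $\lambda(x+\delta_j)-\lambda(x-\delta_j)$ over $[2^j,2^{j+1})$ are $O(1)$ and $O(\delta_j)$ respectively. By Markov's inequality, outside a proportion $o(1)$ of this interval we have, with $r=e^x$,
\[
\nu(e^2r)\le\nu(r)/\delta_j,\qquad\nu(re^{\delta_j})=(1+o(1))\nu(re^{-\delta_j}).
\]
If $\nu$ varies regularly, these relations hold for all large $r$. Wherever they hold, Lemma~\ref{lem:zeroes} with $\delta=\delta_j$ gives $\bE\Dis_\xi(r)=o(\nu(r))$, since $\bE n_\xi(1;\bT)<\infty$ by Jensen's formula and~\eqref{eq:mom}.
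\end{proof}

\subsection{Singular points}\label{sect:sing}

Let $\limsup|c(n)|^{1/n}=1$; we may assume that $c(0)=1$. Put $a(n)=c(n)/n!$, and choose $n_j\to\infty$ with $|c(n_j)|^{1/n_j}\to1$. Then
\begin{equation}\label{eq:borel}
\log\mu(n_j)\ge(1-o(1))n_j,\qquad\nu(er)\le\log\mu(e^2r)=O(r).
\end{equation}
The next lemma is the classical Borel--P\'olya argument.

\begin{lemma}\label{lem:borel}
If $\xi(n)=O(n)$ and $g(\zeta)=\sum\xi(n)c(n)\zeta^n$ extends analytically to a neighbourhood of a point $\zeta_0$, $|\zeta_0|=1$, then $\liminf D_\xi(n_j)/n_j>0$.
\end{lemma}

\begin{proof}
For a small $\tau>0$, the function $g$ is analytic on the sector $\{|\zeta|\le1+\tau,\ |\arg(\zeta/\zeta_0)|\le2\tau\}$. Let $\Gamma$ be the boundary of the union of this sector and a disk $\{|\zeta|\le\rho\}$, where $\cos\tau<\rho<1$. Then
\[
F_\xi(z)=\frac1{2\pi\ii}\int_\Gamma g(\zeta)e^{z/\zeta}\frac{{\rm d}\zeta}\zeta.
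\]
If $|\arg(z/\zeta_0)|\le\tau$ and $\zeta\in\Gamma$, then $\re(z/\zeta)\le\lambda|z|$, where $\lambda=\max(\frac1{1+\tau},\frac{\cos\tau}\rho)<1$. So $\log|F_\xi(z)|\le\lambda|z|+O(1)$ in this angle, and the claim follows from~\eqref{eq:borel}.
\end{proof}

By part~(i) and~\eqref{eq:borel}, $\bE D_\xi(n_j)=o(n_j)$. By Fatou's lemma, almost surely, $\liminf D_\xi(n_j)/n_j=0$. This proves part~(iii), and with it Theorem~\ref{t1}. \hfill$\Box$

\section{Proof of Theorem~\ref{t2}}\label{sect:p2}

The assumption $\log\mu(re^{1/R})\le R$ persists when $R$ grows, so in part~(i) we may take $R$ to be a large integer. We have
\begin{equation}\label{eq:an}
|a(n)|r^n\le e^{R-n/R},\qquad0\le\log\mu(r)\le R,
\end{equation}
whence $\nu=\nu(r)\le R^2$. We keep $b_k$, $\eta_k$ and $G$ from Section~\ref{sect:norm}, but now take $N=R^6$ and $\Lambda=\{-\nu,\dots,N\}$ in the definition~\eqref{eq:J} of $P$. Put
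\[
u(\theta)=\log|G(2\pi\ii\theta)|,\qquad T_0=R^4,\qquad\mathsf m=\bP\otimes{\rm d}\theta.
\]
By~\eqref{eq:an},
\begin{equation}\label{eq:tail}
\bE\sum_{k>N}|b_k\eta_k|\le e^{-2T_0}.
\end{equation}
In particular, $\bE\sum_k|b_k\eta_k|\le CN$, so $\int u_+\dd\mathsf m\le C\log R$. We need to estimate $u_-$.

\subsection{A weak-type bound}

We claim that
\begin{equation}\label{eq:weak}
\mathsf m\{u<-T\}\le\frac{C\log R}T,\qquad0<T\le T_0.
\end{equation}
Take an integer $1\le d\le T_0$ and the projection $K$ from Lemma~\ref{lem:proj}. Applying the first condition in~\eqref{eq:Z} to an orthonormal basis of the range of $K$, we get $\bE Q(\theta)\ge d/B$ for every $\theta$. The second condition, together with~\eqref{eq:Q}, \eqref{eq:K} and Parseval's identity, gives
\[
\int_\bT\Var Q(\theta)\dd\theta=\sum_h\Var S_h\le B\sum_{l,k}|K_{l,k}|^2=Bd.
\]
Hence, $\mathsf m\{Q<d/(2B)\}\le4B^3/d$. By~\eqref{eq:mom}, with probability at least $1-C/d$ we have $|\eta_0|\ge e^{-d}$ and $\|x_\theta\|_1\le N^2$. So Lemma~\ref{lem:proj} gives $J(x_\theta)\ge R^{-Cd}$ outside a set of $\mathsf m$-measure $C/d$.

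Next, $P(\zeta)=e^{-\nu\zeta}p(e^\zeta)$, where $p$ is a polynomial of degree at most $2N$, almost surely non-zero. Outside a set of $\theta$ of measure $C/N$, the point $e(\theta)$ is at distance at least $N^{-2}$ from the zeroes of $p$. For such $\theta$, factoring $p$, we see that $|P(\zeta)|\le C|P(2\pi\ii\theta)|$ when $|\zeta-2\pi\ii\theta|\le N^{-3}$. Cauchy's estimates then give $J(x_\theta)\le R^{Cd}|P(2\pi\ii\theta)|$.

Thus, for some constant $C_1$, we have $|P(2\pi\ii\theta)|\ge2R^{-C_1d}$ outside a set of $\mathsf m$-measure $C/d$. By~\eqref{eq:tail}, with probability at least $1-e^{-T_0}$ we have $|G-P|\le e^{-T_0}$ on the imaginary axis. Taking $d=\lfloor T/(C_1\log R)\rfloor$, we obtain~\eqref{eq:weak} for $T\ge C_1\log R$. For smaller $T$ it is trivial.

Integrating~\eqref{eq:weak}, we get $\int\min(u_-,T_0)\dd\mathsf m\le C\log^2R$.

\subsection{The bottom of the pits}

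Put $Z=\log\bigl(2+|\xi(0)|^{-1}+\sum_n|\xi(n)|e^{-n/(2R)}\bigr)$, so that $\bE Z\le C\log R$. By~\eqref{eq:an}, $\log|F_\xi(z)|\le R+Z$ for $|z|\le re^{1/(2R)}$, while $\log|F_\xi(0)|\ge-Z$. Jensen's formula has two consequences. First, the mean of $\bigl|\log|F_\xi|\bigr|$ over each circle $|z|=t\le re^{1/(2R)}$ is at most $C(R+Z)$. Second, the disk $|z|\le re^{1/(4R)}$ contains at most $CR(R+Z)$ zeroes.

Write the Poisson--Jensen formula in this disk. On the circle $|z|=r$, the Poisson kernel is at most $CR$, and each Green function has $L^2({\rm d}\theta)$-norm at most $C$. Hence,
\[
\|u\|_{L^1(\bT)}\le C(R+Z),\qquad\|u\|_{L^2(\bT)}\le CR(R+Z).
\]
So $\int_\bT(u_--T_0)_+\dd\theta$ is at most $\|u\|_{L^2}^2/T_0\le C$ if $Z\le R$, and at most $\|u\|_{L^1}\le CZ$ if $Z>R$. Its expectation is at most $C\log R$, which completes the proof of part~(i).

\subsection{Completing the proof}

Let $\tau$ be $\frac12$ or $\frac13$. Consider a non-empty interval $\{r\colon2^j\le\nu(r)<2^{j+1}\}$ with right endpoint $\rho_j$, and put $\delta=2^{-\tau j}$. Remove its two end pieces of logarithmic length $2\delta$. The integral of $\omega=\nu(re^\delta)-\nu(re^{-\delta})$ against ${\rm d}r/r$ over the remainder is at most $\delta2^{j+1}$. So, after removing a further set of logarithmic measure at most $2^{1-\ep j}$, we have $\omega\le2^{(1-\tau+\ep)j}$. The union of all removed sets has finite logarithmic measure.

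By the growth assumption, $\log\rho_j=2^{o(j)}$. Hence, $\log\mu(\rho_j)\le4^j$ for large $j$, and part~(i) with $R=4^j$ gives $\bE D_\xi(t)\le Cj^2$ for all $t\le\rho_je^{-\delta}$. For $\tau=\frac12$, the second estimate of Lemma~\ref{lem:zeroes} now gives the first claim of part~(ii). For $\tau=\frac13$, Markov's inequality and the Borel--Cantelli lemma show that, almost surely,
\[
\int_{1/e}^{\rho_je^{-\delta}}D_\xi(t)\frac{{\rm d}t}t\le2^{\ep j}
\]
for all large $j$. The first estimate of Lemma~\ref{lem:zeroes} then gives the second claim. \hfill$\Box$

\section{Examples to Theorems~\ref{t1} and~\ref{t2}}\label{sect:ex}

To control the deviation at all radii, it is enough to check a sparse sequence of them. Given $f$ and $\ep>0$, define $r_j$ and $L_j$ by
\begin{equation}\label{eq:rj}
\log\mu(r_j)=(1+\ep)^j,\qquad L_j=\lceil\log\mu(e^2r_j)\rceil.
\end{equation}
Since $L_j\ge\nu(er_j)$, Proposition~\ref{prop} applies to $r_j$ and $L_j$, with weights supported on $[0,5L_j]$.

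\begin{lemma}\label{lem:sparse}
If $\xi(n)=O(n)$ and $D_\xi(r_j)\le\ep L_j$ for all large $j$, then $D_\xi(r)\le3\ep\log\mu(e^2r)$ for all large $r$.
\end{lemma}

\begin{proof}
Let $r_j\le r<r_{j+1}$ and $L=\lceil\log\mu(e^2r)\rceil$. The circular means of $\log|F_\xi|$ are non-decreasing, so the mean of $\log|F_\xi|-\log\mu(r)$ over $|z|=r$ is at least $-2\ep L$. On the other hand, this function is at most $\log\sum_k|b_k\eta_k|\le O(\log L)$.
\end{proof}

When $\log\mu(2r)=O(\log\mu(r))$, the bound $o(\log\mu(e^2r))$ in the next two corollaries is simply $o(\log\mu(r))$.

\subsection{Weakly mixing stationary processes}\label{sect:stat}

Let $\xi$ be a stationary process on $\bZ$ satisfying~\eqref{eq:mom}. Its spectral measure is given by $\widehat\sigma(h)=\bE\,\xi(0)\overline{\xi(h)}$. Let $U$ be the shift acting on functions of the process, and let $L^2_0$ be the space of square-integrable such functions with mean zero. Weak mixing means that $\frac1N\sum_{j<N}|\langle U^jg,g\rangle|\to0$ for all $g\in L^2_0$.

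\begin{corollary}
For a weakly mixing process $\xi$, each of the conclusions {\rm(i)} and {\rm(iii)} of Theorem~\ref{t1} is equivalent to the absence of gaps in the support of $\sigma$.

If there are no gaps and $U$ has absolutely continuous spectrum on $L^2_0$ (for instance, if the tail field is trivial), then for every $f$, almost surely, $D_\xi(r)=o(\log\mu(e^2r))$.
\end{corollary}

\begin{proof}
For $g\in L^2_0$ and $|w|\le1$,
\[
\bE\Bigl|\frac1N\sum_{M\le n<M+N}w(n)U^ng\Bigr|^2\le\frac2N\sum_{0\le j<N}|\langle U^jg,g\rangle|\to0.
\]
The function $g_h=\xi(0)\overline{\xi(h)}-\widehat\sigma(h)$ is an $L^1$-limit of such $g$. So $\xi$ is a weighted Wiener sequence, and the absence of gaps implies~(i). In Section~\ref{sect:sing} we saw that (i) implies~(iii).

Conversely, let $t_0$ lie outside the support of $\sigma$. The spectral representation $\xi(n)=\int e(nt)\dd W(t)$ gives $\sum_{n\ge0}\xi(n)z^n=\int(1-ze(t))^{-1}\dd W(t)$. This $L^2(\bP)$-valued function is analytic near $e(-t_0)$. Its Taylor series at a nearby point of the unit disk converges absolutely in $L^2(\bP)$, and hence almost surely, on a disk that contains $e(-t_0)$. So (iii) fails for $c\equiv1$.

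For the last claim, fix $\ep$ and use~\eqref{eq:rj}. Almost surely, $\log|\xi(n)|=o(n)$ and $\xi(n)=O(n)$, so $Y=o(L_j)$. Functions with bounded spectral density are dense in $L^2_0$. Given $h\le H$, choose one of them, $g$, with $\bE|g_h-g|\le\gamma/12$. By Birkhoff's theorem, almost surely, $\sum_{0\le n\le5L_j}U^n|g_h-g|\le\gamma L_j/2$ for large $j$. By Chebyshev's inequality, $|\sum_nw_h(n)U^ng|>\gamma L_j/2$ with probability $O(1/L_j)$, which is summable. So, almost surely, \eqref{eq:corr} holds for all large $j$. Apply Proposition~\ref{prop} and Lemma~\ref{lem:sparse}, and let $\ep\to0$ along a sequence.
\end{proof}

For $f=e^z$, ergodicity is enough~\cite[Corollary~1]{BBS}. For general $f$ it is not. Choose a parity class at random, let $\xi=1$ on it, and let $\xi$ consist of independent signs on the other class. This process is ergodic, and $\sigma$ dominates one half of Lebesgue measure. Thus almost every realization is a Wiener sequence without spectral gaps in the sense of~\cite{BBS}. Take $a(n)=1/n!$ for even $n$ and $a(n)=1/(n!)^2$ for odd $n$. With probability $\frac12$, we have $F_\xi(z)=\cosh z+O(e^{2\sqrt{|z|}})$, and the zeroes gather along the imaginary axis.

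\subsection{Unimodular pseudo-random sequences}

Let $m_0<m_1<\dots$ be integers such that $n\mapsto m_{n+h}-m_n$ is injective for each $h\ge1$; for instance, $m_n=n^2$ or $m_n=2^n$. Let $\xi(n)=e(\alpha m_n)$, with $\alpha$ uniform on $\bT$. Then the sequence $(\xi(n))_n$ is orthonormal, and so is $(\xi(n)\overline{\xi(n+h)})_n$ for each $h\ge1$. Hence both theorems apply, with Lebesgue spectral measure and $B=1$.

The weights in Proposition~\ref{prop} do not depend on $\xi$, and this allows us to go well beyond ``almost every $\alpha$''.

\begin{corollary}
{\rm(i)} Let $\beta>1$ and $\limsup|c(n)|^{1/n}=1$. For all but countably many real $\alpha$, the unit circle is the natural boundary of $\sum e(\alpha n^\beta)c(n)z^n$.

\smallskip\noindent{\rm(ii)} For every $f$, and for all $\alpha$ outside a set of Hausdorff dimension zero, the sequence $\xi(n)=e(\alpha n^2)$ satisfies $D_\xi(r)=o(\log\mu(e^2r))$.
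\end{corollary}

Countably many exceptions do occur in~(i): take $\beta=2$, $c\equiv1$ and rational $\alpha$.

\begin{proof}
We use Proposition~\ref{prop} with Lebesgue measure $\sigma$ and a large $L\ge\nu(er)$. For unimodular $\xi$, we have $Y=O(\log L)$, and~\eqref{eq:corr} is trivial for $h=0$. Suppose that $m$ unimodular sequences $\xi_i$ violate~\eqref{eq:corr} with the same $h\ge1$, and that the vectors $u_i=(\xi_i(n)\overline{\xi_i(n+h)})_{0\le n\le5L}$ satisfy
\begin{equation}\label{eq:orth}
|\langle u_i,u_{i'}\rangle|\le\gamma^2L/12,\qquad i\ne i'.
\end{equation}
Then, for suitable unimodular $\lambda_i$, the Cauchy--Schwarz inequality gives
\[
(m\gamma L)^2\le\|w_h\|_2^2\,\Bigl\|\sum_i\lambda_iu_i\Bigr\|_2^2\le6L\bigl(6mL+m^2\gamma^2L/12\bigr),
\]
so $m\le72/\gamma^2$.

(i) Take $f$ and $n_j$ from Section~\ref{sect:sing}, and let $r=n_j$ and $L=Mn_j$ with a large fixed integer $M$. Suppose there are uncountably many exceptional $\alpha$. By Lemma~\ref{lem:borel}, for some $\ep>0$, uncountably many of them satisfy $D_\xi(n_j)>\ep L$ for all large $j$. Among these, pick a finite set of more than $72H/\gamma^2$ numbers with irrational differences. For irrational $\alpha$ and $h\ge1$, the sequence $e(\alpha((n+h)^\beta-n^\beta))$ has mean value zero, by the estimates of Weyl and van der Corput (see~\cite[Section~3.3]{BBS}). So, for large $j$, \eqref{eq:orth} holds for all $1\le h\le H$. But more than $72/\gamma^2$ of our sequences violate~\eqref{eq:corr} with the same $h$, a contradiction.

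(ii) Fix $\ep$ and use~\eqref{eq:rj}. Summing a geometric progression, we see that two parameters $\alpha,\alpha'$ satisfy~\eqref{eq:orth} once $2h(\alpha-\alpha')$ is at distance at least $6/(\gamma^2L_j)$ from $\bZ$. Hence, the set of $\alpha\in[0,1]$ for which~\eqref{eq:corr} fails at $r_j$ is covered by $O_\ep(1)$ intervals of length $1/L_j\le(1+\ep)^{-j}$. The points that lie in infinitely many of these sets form a set of Hausdorff dimension zero. Apply Lemma~\ref{lem:sparse}, and let $\ep\to0$ along a sequence.
\end{proof}

\subsection{Random multiplicative functions}

Let $\xi$ be completely multiplicative on the positive integers. Suppose that its values at the primes, together with $\xi(0)$, are independent and uniform on the unit circle. For a fixed $h\ge1$ the fractions $n/(n+h)$ are distinct, so the variables $\xi(n)\overline{\xi(n+h)}$ are orthonormal, as are the $\xi(n)$ themselves. Thus both theorems apply. For $f=e^z$, Theorem~\ref{t2} says that $\log|F_\xi(z)|$ differs from $|z|$ by $O(\log^2|z|)$ in the mean; compare~\cite[Theorem~2]{BBS}.

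The same orthogonality holds for $4$-wise independent symmetric signs and for unimodular martingale differences.

\subsection{Independent signs}

Let $g(\theta)=\sum_{k\in\bZ}\ep_kb_ke(k\theta)$, where the $\ep_k$ are independent symmetric signs and $\sum|b_k|^2=1$. As before, $\mathsf m=\bP\otimes{\rm d}\theta$. The results of~\cite{NNS2} rest on the main theorem of~\cite{NNS1}, which is the following inequality with $\log^6$ in place of $\log^2$. It is also shown in~\cite{NNS1} that no power smaller than $2$ is possible. The alternative behind Lemma~\ref{lem:proj}, few large coefficients or many, closes this gap.

\begin{theorem}\label{t3}
There is an absolute constant $C$ such that, for every measurable set $E$ with $\mathsf m(E)>0$,
\[
\int_E|g|^2\dd\mathsf m\ge\exp\Bigl(-C\log^2\frac2{\mathsf m(E)}\Bigr).
\]
\end{theorem}

We use two known facts. The first is Nazarov's form of Tur\'an's lemma~\cite{Nazarov}: there is an absolute constant $C_0>1$ such that a trigonometric polynomial $p$ with at most $d$ terms satisfies $\sum|\widehat p|\le(C_0/|X|)^{d-1}\sup_X|p|$ for every $X\subset\bT$ of positive measure. Hence,
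\begin{equation}\label{eq:naz}
\bigl|\{\theta\colon|p(\theta)|<(\delta/C_0)^d\max|\widehat p|\}\bigr|\le\delta,\qquad0<\delta\le1.
\end{equation}
The second is that, if $|c_k|\le t$ and $s^2=\sum|c_k|^2$, then
\begin{equation}\label{eq:BE}
\sup_{z\in\bC}\bP\Bigl\{\Bigl|z+\sum\ep_kc_k\Bigr|\le t\Bigr\}\le Ct/s.
\end{equation}
This follows from the Berry--Esseen theorem, applied to the real or the imaginary part, whichever has the larger variance.

\begin{proof}
It suffices to show that $\mathsf m\{|g|<e^{-Cd^2}\}\le C2^{-d}$ for every integer $d\ge1$, and then to take the least $d$ with $C2^{-d}\le\mathsf m(E)/2$. Let $\beta_1\ge\beta_2\ge\dots$ be the numbers $|b_k|$ in decreasing order. Write $g=p+g'$, where $p$ consists of the $d$ largest terms. Put $t=e^{-C_1d^2}$, with $C_1$ so large that $2^{-d}(2^{-d}/C_0)^d\ge2\cdot4^dt$ for all $d$.

\medskip\noindent\underline{$\beta_1\le2^{-d}$}: By~\eqref{eq:BE}, $\bP\{|g(\theta)|\le2^{-d}\}\le C2^{-d}$ for every $\theta$.

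\medskip\noindent\underline{$\beta_d\ge t$}: Replace the signs in $p$ by numbers from $\{0,\pm1\}$, not all zero, and apply~\eqref{eq:naz} with $\delta=6^{-d}$ to each of the resulting $3^d-1$ polynomials. Outside a non-random set of $\theta$ of measure $2^{-d}$, the $2^d$ possible values of $p(\theta)$ are then at mutual distances at least $2t'$, where $t'=t(6^{-d}/C_0)^d$. For such $\theta$, given $g'(\theta)$, at most one of these values makes $|g(\theta)|<t'$. So $\mathsf m\{|g|<t'\}\le2^{1-d}$.

\medskip\noindent\underline{$\beta_1>2^{-d}$ and $\beta_d<t$}: Let $s^2=\sum_{j>d}\beta_j^2$. If $s\ge2^dt$, then~\eqref{eq:BE}, applied to $g'$ conditionally on $p$, gives $\bP\{|g(\theta)|\le t\}\le C2^{-d}$. If $s<2^dt$, then $\mathsf m\{|g'|>4^dt\}\le4^{-d}$, while $\mathsf m\{|p|<2\cdot4^dt\}\le2^{-d}$ by~\eqref{eq:naz}. So $\mathsf m\{|g|<t\}\le2^{1-d}$.
\end{proof}

\begin{thebibliography}{99}

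\bibitem{BBS} J.~Benatar, A.~Borichev, M.~Sodin,
The ``pits effect'' for entire functions of exponential type and the Wiener spectrum.
{\tt arXiv:1908.09161}

\bibitem{BBS2} J.~Benatar, A.~Borichev, M.~Sodin,
Zero distribution of power series and binary correlation of coefficients.
{\tt arXiv:2104.04812}

\bibitem{BNS} A.~Borichev, A.~Nishry, M.~Sodin,
Entire functions of exponential type represented by pseudo-random and random Taylor series.
J. Anal.\ Math.\ {\bf 133} (2017), 361--396.

\bibitem{BS} J.~Breuer, B.~Simon,
Natural boundaries and spectral theory.
Adv.\ Math.\ {\bf 226} (2011), 4902--4920.

\bibitem{EO} A.~Eremenko, I.~Ostrovskii,
On the ``pits effect'' of Littlewood and Offord.
Bull.\ Lond.\ Math.\ Soc.\ {\bf 39} (2007), 929--939.

\bibitem{Holgate} P.~Holgate,
The natural boundary problem for random power series with degenerate tail fields.
Ann.\ Probab.\ {\bf 11} (1983), 814--816.

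\bibitem{Kahane} J.-P.~Kahane,
Some random series of functions. Second edition. Cambridge University Press, 1985.

\bibitem{Littlewood} J.~E.~Littlewood,
A ``pits effect'' for all smooth enough integral functions with a coefficient factor $\exp(n^2\alpha\pi\ii)$, $\alpha=\frac12(\sqrt5-1)$.
J. London Math.\ Soc.\ {\bf 43} (1968), 79--92.

\bibitem{LO} J.~E.~Littlewood, A.~C.~Offord,
On the distribution of zeros and $a$-values of a random integral function. II.
Ann.\ of Math.\ (2) {\bf 49} (1948), 885--952.

\bibitem{Nassif} M.~Nassif,
On the behaviour of the function $f(z)=\sum_{n=0}^\infty e^{\sqrt2\pi\ii n^2}z^{2n}/n!$.
Proc.\ London Math.\ Soc.\ (2) {\bf 54} (1952), 201--214.

\bibitem{Nazarov} F.~Nazarov,
Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type.
St.\ Petersburg Math.\ J.\ {\bf 5} (1994), 663--717.

\bibitem{NNS1} F.~Nazarov, A.~Nishry, M.~Sodin,
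Log-integrability of Rademacher Fourier series, with applications to random analytic functions.
St.\ Petersburg Math.\ J.\ {\bf 25} (2014), 467--494.

\bibitem{NNS2} F.~Nazarov, A.~Nishry, M.~Sodin,
Distribution of zeroes of Rademacher Taylor series.
{\tt arXiv:1507.02340}

\bibitem{Offord} A.~C.~Offord,
The distribution of the values of an entire function whose coefficients are independent random variables.
Proc.\ London Math.\ Soc.\ (3) {\bf 14A} (1965), 199--238.

\end{thebibliography}
\end{document}
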